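\documentclass[preprint,prd,amsmath,amssymb,nofootinbib]{revtex4}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\e}{{\rm e}}
\newcommand{\Li}{{\rm Li}}
\newcommand{\HFA}{{\rm HFA}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cW}{{\cal W}}

\begin{document}

\title{Vacuum polarization in two-dimensional static black holes:
a uniformly convergent expansion from the horizon to infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct an explicit sequence of effective actions for a spherically
reduced scalar field of arbitrary mass, curvature coupling and angular
momentum in the Hartle-Hawking state. The background is any static,
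asymptotically flat, nonextremal black hole on which the field is stable.
Each action gives a stress tensor that obeys the conservation law and the
trace identity, is finite on the horizon in a freely falling frame, and is
exactly thermal at infinity. We prove that these tensors converge
geometrically to the exact one, uniformly over the whole exterior including
the horizon. No small parameter is needed. For the conformal $s$ mode of the
Schwarzschild black hole, the fourth-order stress tensor is everywhere within
$0.34\%$ of the exact one, measured in units of the horizon value. We also
correct the published horizon values for massless, minimally coupled modes.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Each partial wave of a quantum field outside a spherical black hole is a
two-dimensional field moving in a potential. When the potential is dropped,
the stress tensor follows from the conformal anomaly \cite{ChFu:77}. When it
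is kept, the anomaly leaves a Weyl-invariant part of the effective action
undetermined \cite{MuWiZe:94,LoMaRu:99}. This part describes backscattering,
and a back-reaction calculation in the reduced theory is only as reliable as
our knowledge of it.

Several approaches to it have been tried. Gusev and Zelnikov \cite{GuZe:00}
computed it at finite temperature to second order in the dilaton. Hofmann and
Kummer \cite{HoKu} used covariant perturbation theory, and met infrared
divergences and a logarithmic singularity on the horizon. For the conformal
$s$ mode, Balbinot and Fabbri \cite{BaFa:00} and later Wu and Xu
\cite{WuXu:23} obtained regular, asymptotically thermal tensors by choosing an
ansatz for the missing part; how close these are to the true expectation value
is not known. Frolov, Sushkov and Zelnikov \cite{FrSuZe:03} improved the
treatment of the zero-frequency mode and found an approximation to
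$\langle\widehat\varphi^2\rangle$ valid at all radii. They tested it
numerically, but gave neither a stress tensor nor an error bound. In four
dimensions accurate results rest on numerical mode sums \cite{BrOt,TaBrOt},
while the recent closed forms of Ref.~\cite{RiMa:26} contain free functions
that encode the state.

Our starting point is the high-frequency approximation (HFA) of Balbinot,
Fabbri, Nicolini and Sutton \cite{BaFaNiSu:02}, which extends
Ref.~\cite{BaEtAl:01}. It supplies an effective action for every mass $m$,
coupling $\xi$ and angular momentum $l$ in a general static geometry. Its
stress tensor diverges on the horizon, and those authors removed the
divergence with a separate expansion that holds only near the horizon. They
left open the problem of finding one analytic expression valid both there and
at infinity.

In this paper we solve that problem for the two-dimensional theory, with
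control of the error. We add to the HFA action the exact determinant of the
zero-frequency mode and a finite number of explicit nonlocal terms. The
resulting stress tensors are regular on the horizon, thermal at infinity, and
converge to the exact tensor at a known geometric rate. The tools are
classical: the separation of the zero Matsubara mode \cite{ApPi:81,FrSuZe:03},
the Gel'fand-Yaglom formula \cite{GeYa:60}, Chebyshev acceleration of a
Neumann series \cite{GoVa:61}, and the third-order equation for the diagonal
of a resolvent \cite{GeDi:75}. What is new is the sequence of actions built
from them, and the proof that its convergence is uniform up to the horizon in
a freely falling frame.

Section~\ref{model} expresses the exact stress tensor through one scalar
function. Section~\ref{scheme} defines the approximations, states their
properties, and specializes them to the Schwarzschild geometry. The proofs and
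explicit error bounds are in Section~\ref{proof}, and
Section~\ref{conclusions} discusses the limits of the method. Two calculations
are placed in appendices.

\section{Reduced Field and Its Exact Stress Tensor}
\label{model}

We write the static Euclidean two-metric in terms of the tortoise coordinate,
\be\label{metric}
h_{ab}\,dx^adx^b=f(x)\,(dt^2+dx^2)\,,\qquad -\infty<x<\infty\,,
\ee
and denote $d/dx$ by a prime. The area radius is $r=r_0\e^{-\phi}$, where
$\phi(x)$ is the dilaton. A partial wave obeys
$(\Delta-m^2-V)\widehat\varphi=0$, with \cite{BaFaNiSu:02}
\bea
V&=&\frac{\Delta r}{r}+\frac{l(l+1)}{r^2}+\xi\,{}^4\!R\nonumber\\
 &=&\xi R+\frac{2\xi+l(l+1)}{r^2}+(4\xi-1)\Delta\phi+(1-6\xi)(\nabla\phi)^2\,.
\label{V}
\eea
Here $R$ and ${}^4\!R$ are the scalar curvatures in two and four dimensions.
The potential in the radial equation is
\be
U=f\,(m^2+V)\,.
\ee
We make three assumptions.
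\begin{enumerate}
\item[(a)] There is a smooth horizon of surface gravity $\kappa>0$ at
$x=-\infty$. That is, $f/z$ and $\phi$ are smooth functions of
$z=\e^{2\kappa x}$ for $z\ge0$, and $f/z>0$. The period of $t$ is
$\beta=2\pi/\kappa$, so the frequencies are $\omega_n=n\kappa$.
\item[(b)] As $x\to\infty$ we have $f=1+O(1/x)$ and $r=x+O(\ln x)$, and each
derivative of the remainders gains a factor $1/x$. Thus
$U=m^2f+l(l+1)/x^2+O(x^{-3}\ln x)$, and $U'$ is integrable.
\item[(c)] The field is stable: the solution $\psi_+$ of $\psi''=U\psi$ that
tends to $1$ at the horizon is positive, and $\int^\infty\psi_+^{-2}dx$
converges.
\end{enumerate}
Assumption (c) holds whenever $m^2+l(l+1)/r^2+\xi\,{}^4\!R\ge0$, because
$\psi_+/r$ is then nondecreasing. In particular all three assumptions hold for
the Schwarzschild and nonextremal Reissner-Nordstr\"om geometries, for every
$m$, $\xi$ and $l$. We do not require $U$ to be small or positive.

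The stress tensor and pressure are
$\langle T_{ab}\rangle=(2/\sqrt h)\,\delta W/\delta h^{ab}$ and
$P=(1/2\sqrt h)\,\delta W/\delta\phi$, where $W$ is the effective action. Let
$\Theta_{ab}$ be the metric variation at fixed $V$, and let
$w=\langle\widehat\varphi^2\rangle=(2/\sqrt h)\,\delta W/\delta V$. The chain
rule applied to (\ref{V}) gives
\be\label{split}
\langle T_{ab}\rangle=\Theta_{ab}+\cD_{ab}w\,,\qquad P=\cD w\,,
\ee
where
\begin{subequations}\label{Dops}
\bea
\cD_{ab}w&=&\xi\,(R_{ab}+h_{ab}\Delta-\nabla_a\nabla_b)\,w
 +(1-6\xi)\,w\,\nabla_a\phi\nabla_b\phi\nonumber\\
&&\mbox{}+(1-4\xi)\left[\nabla_{(a}w\nabla_{b)}\phi
 -\tfrac12h_{ab}\nabla\!\cdot\!(w\nabla\phi)\right],\\
\cD w&=&(\xi-\tfrac14)\Delta w-\tfrac12(1-6\xi)\nabla\!\cdot\!(w\nabla\phi)
 +\frac{2\xi+l(l+1)}{2r^2}\,w\,.
\eea
\end{subequations}
Since $V$ is a scalar built from $h_{ab}$ and $\phi$, any function $v$
satisfies
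\be\label{Did}
\nabla^a\cD_{ab}v+2\,(\cD v)\nabla_b\phi=\tfrac12\,v\,\nabla_bV\,.
\ee

We define $w$ and $\Theta_{ab}$ by the standard point-splitting prescription
\cite{Wa:78,Mo}, with the finite counterterms of Ref.~\cite{BaFaNiSu:02}. The
Hartle-Hawking Green function has the Hadamard form
\be
G=-\frac1{4\pi}\,(\cV_0+\cV_1\sigma+\dots)
 \ln\frac{\mu^2\e^{2\gamma}\sigma}{2}+S\,.
\ee
Here $2\sigma$ is the squared geodesic distance and $\gamma$ is Euler's
constant. The scale $\mu$ equals $m$ if $m>0$ and is arbitrary if $m=0$. With
square brackets denoting coincidence limits, $w=[S]$ and
\be
\Theta_{ab}=\left[\nabla_a\nabla_{b'}S
 -\tfrac12h_{ab}(\nabla^c\nabla_{c'}+m^2+V)S\right]
 +\frac{h_{ab}}{8\pi}\left(\frac R6-V\right).
\ee
The field equation gives
$(\Delta-m^2-V)S=(2\cV_1+\nabla\cV_1\!\cdot\!\nabla\sigma)/2\pi+O(\sigma)$,
with $[\cV_1]=\frac12(m^2+V-R/6)$. This leads to the usual identities
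\be\label{Ward}
\nabla^a\Theta_{ab}=-\tfrac12\,w\,\nabla_bV\,,\qquad
\Theta_a{}^a=\frac1{4\pi}\left(\frac R6-V\right)-(m^2+V)\,w\,.
\ee
By (a), the horizon is an ordinary point of the Euclidean surface. Elliptic
regularity then makes $w$ and $\Theta_{ab}$ smooth there.

The Fourier components $g_n(x,y)$ of $G$ are the Green functions of
$-\partial_x^2+\omega_n^2+U$ that are bounded at the horizon and recessive at
infinity. In particular,
\be\label{g0}
g_0(x,x)=\psi_+\psi_-\,,\qquad
\psi_-(x)=\psi_+(x)\int_x^\infty\frac{dy}{\psi_+(y)^2}\,.
\ee
Split the points by $\epsilon$ in time, so that $2\sigma\simeq f\epsilon^2$,
and use $\sum_{n\ge1}n^{-1}\cos n\kappa\epsilon=-\ln\kappa\epsilon+o(1)$. The
result is
\be\label{wu}
w=\frac{\Lambda}{4\pi}+u\,,\qquad
\Lambda=\ln\frac{\mu^2\beta^2\e^{2\gamma}f}{16\pi^2}\,,\qquad
u=\frac{g_0(x,x)}{\beta}+\frac2\beta\sum_{n=1}^\infty
 \left(g_n(x,x)-\frac1{2\omega_n}\right).
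\ee

Time reflection makes $\Theta_{ab}$ diagonal, and (\ref{Ward}) becomes
\be
(f\,\Theta_x{}^x)'=\frac{f'}{8\pi}\left(\frac R6-V\right)-\frac12\,w\,U'\,.
\ee
As in Ref.~\cite{ChFu:77}, we integrate from the horizon, where
$f\,\Theta_x{}^x$ vanishes. With $R=-(\ln f)''/f$ this gives
\be\label{Thxx}
f\,\Theta_x{}^x=\frac{\pi}{6\beta^2}-\frac{f'^2}{96\pi f^2}
 +\frac{m^2f-U\Lambda}{8\pi}-E[u]\,,\qquad
E[v]\equiv\frac12\int_{-\infty}^xv\,U'\,dy\,.
\ee
The trace fixes $\Theta_t{}^t$. If $u$ is set to zero, these formulae are
exactly those that follow from the action of Ref.~\cite{BaFaNiSu:02},
\be\label{WHFA}
W_\HFA=\int d^2x\sqrt h\left\{-\frac{\pi}{6\beta^2f}-\frac{m^2}{8\pi}
 +\frac{(\nabla\ln f)^2}{96\pi}
 -\frac{\Lambda}{8\pi}\left(\frac R6-V-m^2\right)\right\}.
\ee
The exact expectation values are therefore
\be\label{exact}
\langle T_a{}^b\rangle=\langle T_a{}^b\rangle_\HFA+\cT_a{}^b[u]\,,\qquad
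P=P_\HFA+\cD u\,,
\ee
where, in the coordinates $(t,x)$,
\be\label{calT}
\cT_a{}^b[v]=\frac1f
\begin{pmatrix}E[v]-Uv&0\\0&-E[v]\end{pmatrix}+\cD_a{}^bv\,.
\ee

It remains to approximate $u$. An approximation must cancel the logarithms of
the HFA to high enough order at the horizon. It must also give the right value
of $E[u]$ at infinity, which is a condition on its behaviour at all radii.

\section{Convergent Approximation in Dilaton Gravity}
\label{scheme}

\subsection{Effective Action for a General Static Black Hole}

The approximation of order $N\ge2$ is built in four steps.

\begin{enumerate}
\item
Keep the zero-frequency term (\ref{g0}) exactly. When $\psi_+$ is not known in
closed form, it is the sum of the everywhere convergent iteration of
$\psi_+(x)=1+\int_{-\infty}^x(x-y)U\psi_+\,dy$.

\item
Expand the other modes in powers of $U$ about the free propagator
$\e^{-\omega_n|x-y|}/2\omega_n$. At each order the sum over $n$ is a
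polylogarithm, $\Li_k(y)=\sum_{n\ge1}y^n/n^k$. The term of order $k$ in $u$ is
$(-1)^kb_k$, where
\be\label{bk}
b_k(x)=\frac{1}{2\pi(2\kappa)^k}\int d^ky\;U(y_1)\cdots U(y_k)\,
 \Li_{k+1}\!\left(\e^{-\kappa\cL(x,y_1,\dots,y_k)}\right)
\ee
and $\cL(y_0,\dots,y_k)=|y_0-y_1|+\dots+|y_{k-1}-y_k|+|y_k-y_0|$.

\item
Replace the signs $(-1)^k$ by weights $c_k$ that depend on $N$. Let $U_\pm$ be
the supremum of $\max(\pm U,0)$, and put
\be\label{theta}
\theta_+=\frac{U_+}{\kappa^2}\,,\qquad
\theta_-=\frac{U_-}{\kappa^2+U_-}<1\,.
\ee
With ${\sf T}_j$ the Chebyshev polynomials, define
\be\label{RN}
R_N(s)=\varepsilon_N\,{\sf T}_{N-2}\!\left(
 \frac{\theta_+-\theta_--2s}{\theta_++\theta_-}\right),\qquad
\frac1{\varepsilon_N}={\sf T}_{N-2}\!\left(
 \frac{\theta_+-\theta_-+2}{\theta_++\theta_-}\right).
\ee
Since $R_N(-1)=1$, the following quotient is a polynomial, and its
coefficients are the weights:
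\be\label{ck}
\sum_{k=0}^Nc_ks^k=\frac{1+s^3R_N(s)}{1+s}\,.
\ee
One always has $c_0=1$, $c_1=-1$ and $c_2=1$.

\item
For $m>0$, add a local term that makes the result exact at infinity. For a
constant potential $U\ge0$, the nonzero modes in (\ref{wu}) and the functions
(\ref{bk}) reduce to
\be\label{const}
\bar u(U)=\frac1{2\pi}\sum_{n=1}^\infty
 \left(\frac1{\sqrt{n^2+U/\kappa^2}}-\frac1n\right),\qquad
\bar b_k(U)=\frac{\zeta(2k+1)}{2\pi}\binom{2k}{k}
 \left(\frac{U}{4\kappa^2}\right)^k.
\ee
Let $\alpha_1$ be the value of $\bar u-\sum_{k=1}^Nc_k\bar b_k$ at $U=m^2$,
and let $\alpha_2$ be its average over $0\le U\le m^2$. The polynomial
\be\label{dN}
d_N(U)=(20\alpha_2-4\alpha_1)\frac{U^3}{m^6}
 +(5\alpha_1-20\alpha_2)\frac{U^4}{m^8}
\ee
has the same value and the same average. For $m=0$ set $d_N=0$.
\end{enumerate}
The third step cannot be omitted in general. For example, (\ref{const}) shows
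that the unweighted series diverges at infinity when $m>\kappa$.

Our approximation to $u$ is
\be\label{uN}
u_N=\frac{\psi_+\psi_-}{\beta}+\sum_{k=1}^Nc_kb_k+d_N(U)\,,
\ee
and the approximate stress tensor and pressure are
\be\label{TN}
\langle T_a{}^b\rangle_N=\langle T_a{}^b\rangle_\HFA+\cT_a{}^b[u_N]\,,\qquad
P_N=P_\HFA+\cD u_N\,.
\ee
The corresponding effective action is
\be\label{WN}
W_N=W_\HFA+\frac12\ln\cW+\sum_{k=1}^Nc_k\Gamma_{k+1}
 +\frac\beta2\int dx\int_0^{U(x)}d_N(s)\,ds\,,
\ee
where
\be\label{Gk}
\Gamma_k=\frac1{k\,(2\kappa)^k}\int d^ky\;U(y_1)\cdots U(y_k)\,
 \Li_k\!\left(\e^{-\kappa\cL(y_1,\dots,y_k)}\right).
\ee
Like $W_\HFA$, this action is defined up to an infinite constant, and only its
changes under compactly supported static variations are used. The quantity
$\cW=\psi_+'\psi_--\psi_+\psi_-'$ is the Wronskian, with $\psi_+$ held fixed
near the horizon and $\psi_-$ held fixed near infinity during a variation. The
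action is covariant, because $f$ is the squared norm of the Killing vector and
$dx$ is the optical length element.

To measure errors we use the norm
\be\label{norm}
\|(T,P)\|=\sup_{-\infty<x<\infty}\left(|T_t{}^t+T_x{}^x|
 +\frac{|T_t{}^t-T_x{}^x|}{f}+|P|\right).
\ee
Its finiteness near the horizon is the condition for regularity in a freely
falling frame \cite{ChFu:77}.

Our main result is that, under assumptions (a)--(c), the following statements
hold for every $N\ge2$.
\begin{enumerate}
\item[(i)] The quantities (\ref{TN}) are the functional derivatives of $W_N$.
They obey $\nabla^a\langle T_{ab}\rangle_N=-2P_N\nabla_b\phi$ and
\be\label{trace}
\langle T_a{}^a\rangle_N=\frac1{4\pi}\left(\frac R6-V\right)
 +\left(\xi\Delta-m^2-\frac{2\xi+l(l+1)}{r^2}\right)
 \left(\frac\Lambda{4\pi}+u_N\right),
\ee
which is the exact anomaly when $m=\xi=l=0$.
\item[(ii)] They are finite on the horizon in a freely falling frame.
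\item[(iii)] At infinity $P_N\to0$, and $\langle T_a{}^b\rangle_N$ tends to
the exact stress tensor of a thermal gas of mass $m$ at temperature $1/\beta$,
for any value of $m\beta$.
\item[(iv)] There is a constant $C$, independent of $N$, such that
\be\label{main}
\big\|(\langle T\rangle-\langle T\rangle_N,\;P-P_N)\big\|
 \le C\varepsilon_N\le2Cq^{N-2}\,,\qquad
q=\frac{\sqrt{1+\theta_+}-\sqrt{1-\theta_-}}
       {\sqrt{1+\theta_+}+\sqrt{1-\theta_-}}<1\,.
\ee
\end{enumerate}
The two identities in (i) follow from (\ref{Did}), (\ref{Ward}) and the trace
of $\cD_{ab}$, because the tensor built from (\ref{Thxx}) solves (\ref{Ward})
whatever function is put in place of $u$. The variation of $W_N$ is carried
out in Appendix~\ref{variation}. Statements (ii)--(iv) are proved in
Section~\ref{proof}.

\subsection{Application to the Schwarzschild Geometry}
\label{schw}

For the Schwarzschild black hole,
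\be
f=1-\frac{2M}r\,,\quad \kappa=\frac1{4M}\,,\quad
z=\left(\frac r{2M}-1\right)\e^{r/2M}\,,\quad
V=\frac{l(l+1)}{r^2}+\frac{2M}{r^3}\,,
\ee
and $T_r{}^r=T_x{}^x$. Here $\theta_-=0$ and
$\theta_+\le\frac{27}{64}+\frac{16}{27}\,l(l+1)+16m^2M^2$, with equality for
$m=l=0$. For $m=0$ the zero-frequency solutions are Legendre functions
\cite{Ca:80}, so that
\be\label{Legendre}
\frac{\psi_+\psi_-}{\beta}=\frac{r^2}{8\pi M^2}\,
 P_l\!\left(\frac rM-1\right)Q_l\!\left(\frac rM-1\right).
\ee

When $m=\xi=0$, statements (i)--(iii) already hold for the simpler function
$u_1=\psi_+\psi_-/\beta-b_1$, as will be seen below. To write out this case,
define
\be\label{An}
A_n^+=z^{-n}\int_{2M}^r\frac{2M}{\tilde r^3}\,z(\tilde r)^n\,d\tilde r\,,\qquad
A_n^-=z^{n}\int_r^\infty\frac{2M}{\tilde r^3}\,z(\tilde r)^{-n}\,d\tilde r\,.
\ee
These reduce to elementary functions and exponential integrals. For $l=0$ one
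has $b_1=(M/\pi)\sum_nn^{-2}(A_n^++A_n^-)$. The relations
$A_n^{\pm\prime}=\pm(U-2\omega_nA_n^\pm)$ give
$U(A_n^++A_n^-)'=2\omega_n(A_n^+A_n^-)'$, so the integral $E[b_1]$ can be
done. For $\xi=0$, Eq.~(\ref{calT}) reads
\be\label{Trr}
\cT_r{}^r[v]=-\frac{E[v]}f-\frac{v'}{2r}+\frac{v}{2r^2}\,.
\ee
The $l=0$ zero mode has $\psi_+\propto r$ and, by (\ref{E0}), drops out of
this expression. For the conformal $s$ mode we obtain
\bea
\langle T_r{}^r\rangle_1&=&\frac1{384\pi M^2}
 \left(1+\frac{2M}r+\frac{4M^2}{r^2}-\frac{88M^3}{r^3}\right)
 +\frac{f}{8\pi r^2}\ln\left(4\mu^2M^2\e^{2\gamma}f\right)\nonumber\\
&&\mbox{}-\frac1{4\pi}\sum_{n=1}^\infty\frac1n
 \left\{\frac{A_n^+A_n^-}{f}+\frac{A_n^+-A_n^-}{r}
 +\frac{2Mf}{n\,r^2}\,(A_n^++A_n^-)\right\},\label{swave}
\eea
and $\langle T_t{}^t\rangle_1=-M/3\pi r^3-\langle T_r{}^r\rangle_1$.

The first line of (\ref{swave}) is the HFA, whose $f\ln f$ term is singular in
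a freely falling frame. Near the horizon $A_1^+\simeq f/4M$ and
$A_1^-\simeq-f\ln f/2M$, so the $n=1$ term of the second line cancels it. At
infinity the second line vanishes. Thus (\ref{swave}) is a single expression
covering both regions.

\section{Convergence and Regularity in the Hartle-Hawking State}
\label{proof}

We first write the error of each mode in spectral form. We then estimate it
near the horizon and examine the approximations at infinity. Throughout, $C$
denotes constants that may depend on the background and on $m$, $\xi$ and $l$,
but not on $x$, $n$ or $N$.

\subsection{Mode-by-Mode Form of the Error}

For $n\ge1$, give the Sobolev space $H^1(\mathbb R)$ the inner product
\be
(\psi_1,\psi_2)=\int dy\,(\psi_1'\psi_2'+\omega_n^2\psi_1\psi_2)\,.
\ee
The free propagator $\chi_x(y)=\e^{-\omega_n|x-y|}/2\omega_n$ satisfies
$(\chi_x,\psi)=\psi(x)$. The operator $K_n=(\omega_n^2-\partial^2)^{-1}U$
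satisfies $(\psi_1,K_n\psi_2)=\int U\psi_1\psi_2\,dy$. It is therefore
self-adjoint, with norm at most $\sup|U|/\omega_n^2$.

Its spectrum lies in $J=[-\theta_-,\theta_+]$. The upper bound is immediate.
For the lower bound, assumption (c) gives
$\int(\psi'^2+U\psi^2)=\int\psi_+^2\{(\psi/\psi_+)'\}^2\ge0$ for compactly
supported $\psi$, and hence on $H^1$. Since $(1-\theta_-)U_-=\theta_-\kappa^2$,
\be
-\int U\psi^2\le\theta_-\int\psi'^2+(1-\theta_-)U_-\int\psi^2
 \le\theta_-(\psi,\psi)\,.
\ee

For a continuous function $F$ on $J$, define
\be\label{Zdef}
Z_n[F](x)=(\chi_x,F(K_n)\chi_x)\,,\qquad
|Z_n[F]|\le\frac{\sup_J|F|}{2\omega_n}\,.
\ee
Then $g_n(x,x)=Z_n[(1+s)^{-1}]$ and $b_k=(2/\beta)\sum_nZ_n[s^k]$.
Equations (\ref{wu}), (\ref{ck}) and (\ref{uN}) give the error exactly:
\be\label{error}
u-u_N=-\frac2\beta\sum_{n=1}^\infty Z_n\!\left[\frac{s^3R_N(s)}{1+s}\right]
 -d_N(U)\,.
\ee
On $J$ the argument of the Chebyshev polynomial in $R_N$ lies in $[-1,1]$.
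Together with ${\sf T}_j(y)\ge\frac12(y+\sqrt{y^2-1})^j$ for $y>1$, this gives
\be\label{cheb}
\sup_J\left|\frac{R_N(s)}{1+s}\right|\le\frac{\varepsilon_N}{1-\theta_-}\,,
\qquad \varepsilon_N\le2q^{N-2}\,.
\ee
The sum in (\ref{error}) is thus bounded by $C\varepsilon_N$. The same
argument applies to a constant potential between $0$ and $m^2$, whose spectra
also lie in $J$. Hence
\be\label{alphas}
|\alpha_1|+|\alpha_2|\le C\varepsilon_N\,.
\ee

\subsection{Estimates near the Horizon}

A uniform bound on $u-u_N$ is not enough, because (\ref{norm}) involves two
derivatives and two inverse powers of $f$. Put $\nu(x)=\min(1,\e^{2\kappa x})$.
By (a) and (b), $f/\nu$ is bounded above and away from zero, and
\be\label{bg}
|U|+|U'|+|U''|+|\phi'|+|\phi''|+|f'/f-2\kappa|\le C\nu\,.
\ee
Integrating $E[v]$ by parts, we find from (\ref{calT}) that
\be\label{traceless}
f\,(\cT_t{}^t-\cT_x{}^x)=-\int_{-\infty}^xUv'\,dy
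 +\xi\left(v''-\frac{f'}fv'\right)-(1-4\xi)\phi'v'-(1-6\xi)\phi'^2v\,.
\ee
For $x\le0$ the integral is $O(\nu^2)$ if $v'=O(\nu)$. For $x\ge0$ it equals
$Uv-2E[v]$, which is bounded by $C\sup|v|$. The trace of $\cT$ and the
pressure contain only $v$, $v'/f$ and $v''/f$, with bounded coefficients.
Therefore
\be\label{vnorm}
\|(\cT[v],\cD v)\|\le C\|v\|_*\,,\qquad
\|v\|_*\equiv\sup_x\left(|v|+\frac{|v'|}{\nu}
 +\frac{|v''-2\kappa v'|}{\nu^2}\right).
\ee
We now show that the three powers of $s$ in (\ref{error}) are enough to bound
this norm.

The tool is a recursion. For small $\lambda$, the function
$g=Z_n[(1+\lambda s)^{-1}]$ is a product of two solutions of
$\psi''=(\omega_n^2+\lambda U)\psi$. It therefore obeys
$g'''=4(\omega_n^2+\lambda U)g'+2\lambda U'g$ \cite{GeDi:75}. Comparing powers
of $\lambda$ gives
\be\label{Lenard}
(4\omega_n^2-\partial_x^2)\,Z_n[sF]'=4\,(UZ_n[F])'-2U'Z_n[F]
\ee
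for polynomial $F$. By (\ref{Zdef}) and the Weierstrass theorem, this holds in
the sense of tempered distributions for every continuous $F$.

Fix a continuous function $\rho$ with $|\rho|\le1$ on $J$, and write
$Y_j=Z_n[s^j\rho]$. The inverse of $4\omega_n^2-\partial_x^2$ is convolution
with $\Pi_n(x)=\e^{-2\omega_n|x|}/4\omega_n$, so
\begin{subequations}\label{rec}
\bea
Y_{j+1}'&=&4\,\Pi_n'*(UY_j)-2\,\Pi_n*(U'Y_j)\label{reca}\\
&=&\Pi_n*\Sigma_j\,,\qquad \Sigma_j\equiv4UY_j'+2U'Y_j\,.\label{recb}
\eea
\end{subequations}
The first form shows that $Y_j$ is $C^1$ for $j\ge1$. The second form then
applies, and gives $Y_{j+1}''=\Pi_n'*\Sigma_j$.

We need three elementary facts. First, the bound on the norm of $K_n$ gives
$|Y_j|\le Cn^{-2j-1}$. Second, $Y_j\to0$ at the horizon for $j\ge1$, because
$\|K_n\chi_x\|\le\|U\chi_x\|_{L^2}/\omega_n\to0$. A bound on $Y_j'$ can thus
be integrated from the horizon for $x\le0$, while the first fact bounds $Y_j$
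for $x\ge0$. Third,
\be\label{conv}
\int dy\;\e^{-2\omega_n|x-y|}\,\nu(y)^p\le
\begin{cases}
\nu(x)^p/\{\kappa(n-p)\}\,,&0\le p<n\,,\\
C_p\,\nu(x)^n\,,&p>n\,,\ n=1,2\,.
\end{cases}
\ee
The upper line follows from $\nu(y)\le\nu(x)\e^{2\kappa|x-y|}$. The lower line
is clear for $x\ge0$, and follows for $x\le0$ from
$\e^{-2\omega_n|x-y|}\le\e^{2\omega_n(x-y)}$.

We apply (\ref{rec}) three times. In (\ref{reca}) with $j=0$ we use
$|U|+|U'|\le C\nu^{3/4}$, and obtain
\be
|Y_1|+|Y_1'|\le Cn^{-2}\nu^{3/4}\,.
\ee
Hence $|\Sigma_1|\le Cn^{-2}\nu^{7/4}$, and (\ref{recb}) gives
\be\label{Y2}
|Y_2|+|Y_2'|+n^{-1}|Y_2''|\le Cn^{-4}\,\nu^{\min(n,7/4)}\,.
\ee
For $n\ge2$ it follows that $|\Sigma_2|\le Cn^{-4}\nu^{11/4}$. We use the
lower line of (\ref{conv}) for $n=2$, and the upper line with $p=2$ for
$n\ge3$. The result is
\be\label{Y3}
|Y_3'|+|Y_3''|\le Cn^{-5}\nu^2\qquad(n\ge2)\,.
\ee
For $n=1$ we have $|\Sigma_2|\le C\nu^2$, which gives only $|Y_3'|\le C\nu$.
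However, the kernel $\Pi_1'-2\kappa\Pi_1$ vanishes for negative arguments.
Since $\nu$ is nondecreasing,
\be\label{Y31}
|Y_3''-2\kappa Y_3'|=\left|\int_{-\infty}^x\e^{-2\kappa(x-y)}\,
 \Sigma_2(y)\,dy\right|\le C\nu^2\qquad(n=1)\,.
\ee
Summing over $n$, we conclude that for every continuous $\rho$
\be\label{key}
\Big\|\sum_{n=1}^\infty Z_n[s^3\rho]\Big\|_*\le C\sup_J|\rho|\,.
\ee

Now take $\rho=R_N/(1+s)$ and use (\ref{cheb}). Also
$\|d_N(U)\|_*\le C\varepsilon_N$, by (\ref{alphas}) and (\ref{bg}). Hence
$\|u-u_N\|_*\le C\varepsilon_N$, and (\ref{vnorm}) proves (iv). The exact
tensor and pressure are smooth on the horizon, so (ii) follows as well.

For $m=\xi=0$ we have $u-u_1=(2/\beta)\sum_nZ_n[s^2/(1+s)]$. By (\ref{Y2}),
this function and its first two derivatives are $O(\nu)$. Since $v''$ is
absent from (\ref{traceless}) when $\xi=0$, statement (ii) also holds for
$u_1$.

\subsection{Behaviour at Infinity}

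Write $X_k=Z_n[s^k]$ and $a_k=4^{-k}\binom{2k}k$. The function $X_k$ is an
integral of $k$ factors of $U$ against an exponentially decaying kernel. By
dominated convergence it tends to its constant-potential value
$a_km^{2k}/2\omega_n^{2k+1}$ as $x\to\infty$. Since $U'\to0$ and
$\int\Pi_n'=0$, Eqs.~(\ref{rec}) show that $X_k'$ and $X_k''$ tend to zero.
For $k\ge1$ they are bounded by $C_kn^{-2}$, so these limits can be summed
over $n$.

Equation (\ref{Lenard}) can be rearranged as
\be
U'X_k=\left(2UX_k-2\omega_n^2X_{k+1}+\tfrac12X_{k+1}''\right)'.
\ee
For $k\ge1$ the bracket vanishes at the horizon, by (\ref{Y2}). We integrate
over all $x$, use $2(a_k-a_{k+1})=a_k/(k+1)$, and sum over $n$. This gives the
sum rule
\be\label{sumrule}
\int_{-\infty}^\infty b_k\,U'\,dx=\int_0^{m^2}\bar b_k(U)\,dU\,,
\ee
whose right side does not depend on the shape of the potential.

For the zero mode,
\be\label{E0}
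E\!\left[\frac{\psi_+\psi_-}\beta\right]
 =\frac1{2\beta}\,(U\psi_+\psi_--\psi_+'\psi_-')\,,
\ee
because both sides have the same derivative and vanish at the horizon. The
standard asymptotics of $\psi''=U\psi$ \cite{Ha:64} apply under assumption
(b). For $m>0$ they give $\psi_\pm'/\psi_\pm\to\pm m$. Then
$\psi_+\psi_-\to1/2m$, its first two derivatives tend to zero, and (\ref{E0})
tends to $m/2\beta$. For $m=0$ they give $\psi_+\sim x^{l+1}$ and
$\psi_-\sim x^{-l}$ up to constants, and the zero mode contributes $O(1/x)$ to
the stress tensor and pressure.

In either case all terms containing $\cD_{ab}$ or $\cD$ vanish at infinity. By
(\ref{sumrule}) and the choice of $d_N$, the remaining terms give
$\langle T_x{}^x\rangle_N\to p$ and
$\langle T_a{}^a\rangle_N\to-m^2w_\infty$, where
\bea
p&=&\frac\pi{6\beta^2}+\frac{m^2(1-\Lambda_\infty)}{8\pi}-\frac m{2\beta}
 -\frac12\int_0^{m^2}\bar u(U)\,dU\,,\\
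w_\infty&=&\frac{\Lambda_\infty}{4\pi}+\frac1{2m\beta}+\bar u(m^2)\,,
\eea
and $\Lambda_\infty$ is $\Lambda$ at $f=1$. For $m=0$ the limits are
$p=\pi/6\beta^2$ and zero trace.

By (\ref{wu}), $w_\infty$ is the thermal value of
$\langle\widehat\varphi^2\rangle$ in flat space. Recalling that $\mu=m$, we
find $\partial p/\partial m^2=-w_\infty/2$. The pressure of an ideal Bose gas
obeys the same equation and has the same value at $m=0$, and the trace of its
stress tensor is $-m^2w_\infty$. This proves (iii), including the case of
$u_1$.

\subsection{Explicit Bounds and Horizon Values}

For the Schwarzschild geometry with $m=\xi=0$ it is easy to give numerical
constants for the static components. Here $K_n\ge0$, and
$Z_n[s^3\rho]=(K_n\chi_x,K_n\rho(K_n)K_n\chi_x)$. The Cauchy-Schwarz
inequality for the positive form $(\cdot\,,K_n\,\cdot)$ gives
\be
|Z_n[s^3\rho]|\le\sup_J|\rho|\;Z_n[s^3]\,,\qquad
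|Z_n[s^3\rho]'|\le2\omega_n\sup_J|\rho|\;Z_n[s^3]\,.
\ee
In the second inequality we used $|\partial_x\chi_x|=\omega_n\chi_x$ and the
positivity of all the kernels. Replacing $U$ by its maximum gives
$Z_n[s^3]\le5\theta_+^3/(32\omega_nn^6)$. Hence
\be\label{deltaN}
|u-u_N|\le\delta_N\,,\qquad|u'-u_N'|\le2\kappa\delta_N\,,\qquad
\delta_N=\frac{5\,\zeta(6)}{32\pi}\,\theta_+^3\,\varepsilon_N\,.
\ee

The potential $U$ has a single maximum. The function $E[u-u_N]$ vanishes at
the horizon, and also at infinity, by (\ref{sumrule}) and the uniform
convergence of $u_N$ to $u$. Integrating from the end that lies on the same
side of the maximum as $x$ gives $|E[u-u_N]|\le\frac12\delta_NU$. Equation
(\ref{Trr}) now yields, for all $r\ge2M$,
\be\label{explicit}
\left|\langle T_r{}^r\rangle-\langle T_r{}^r\rangle_N\right|
 \le\delta_N\left(\frac V2+\frac1{4Mr}+\frac1{2r^2}\right).
\ee
By (\ref{trace}), the bound for $\langle T_t{}^t\rangle$ is larger by
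$l(l+1)\delta_N/r^2$.

For the $s$ mode, $\theta_+=27/64$ and
$1/\varepsilon_N={\sf T}_{N-2}(155/27)$. Both components then satisfy
\be
\left|\langle T_a{}^b\rangle-\langle T_a{}^b\rangle_N\right|
 \le0.215\,\varepsilon_N\,\frac{2M}r\,\frac1{48\pi M^2}\,.
\ee
The last factor is the magnitude of the exact horizon value. The coefficient
$0.215\,\varepsilon_N$ is below $0.22$, $0.038$, $0.0034$ and $0.0003$ for
$N=2$, $3$, $4$ and $5$.

We finish with the values on the horizon. There the nonzero modes in $u$
vanish, and $Q_l\simeq-\frac12\ln f-H_l$ with $H_l=\sum_{j=1}^l1/j$. Equation
(\ref{Legendre}) gives $2\pi w=\ln2\mu M+\gamma-H_l$. The two diagonal
components are equal on the horizon, so for $m=\xi=0$ the trace gives
\be\label{Thor}
\langle T_t{}^t\rangle=\langle T_r{}^r\rangle=-\frac1{48\pi M^2}
 -\frac{l(l+1)}{32\pi M^2}\left\{1+2\ln2\mu M-2(H_l-\gamma)\right\}.
\ee
This is exact, and every $u_N$ reproduces it. The massless limit of the
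formula in Sec.~IV\,C of Ref.~\cite{BaFaNiSu:02}, with $m$ replaced by $\mu$
inside logarithms, has $\ln\{l(l+1)+\frac23\}$ in place of $2(H_l-\gamma)$.
For $l=1$ these numbers are $0.98$ and $0.85$.

The horizon pressure of the conformal $s$ mode depends on the $n=1$ mode
throughout the exterior. Appendix~\ref{pressure} shows that its exact value is
\be\label{Phor}
192\pi M^2P=12\ln2\mu M+c_P\,,\qquad-0.62<c_P<-0.45\,,
\ee
whereas Ref.~\cite{BaFaNiSu:02} gives $c_P=1$. Both differences have the same
origin. An expansion about the horizon cannot determine how much of the
regular solution is contained in the solution that is recessive at infinity.
That amount leaves the divergent terms unchanged, but it does affect the
finite ones.

\section{Conclusions}
\label{conclusions}

The actions (\ref{WN}) complete the high-frequency approximation to a
convergent scheme. Each gives one expression for the Hartle-Hawking stress
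tensor that is valid from the horizon to infinity, for any mass, coupling and
angular momentum. Their stress tensors converge to the exact one at the rate
(\ref{main}). No infrared cutoff appears, and no term is fitted by an ansatz.
Because the actions are defined off shell, they can serve as sources in the
static semiclassical equations of the reduced theory.

The result has limits. The approximations are integrals rather than elementary
functions, and in general they require the solution of one zero-frequency
equation. We have given numerical constants only for the static components of
massless, minimally coupled fields in the Schwarzschild geometry. The ratio
$q$ tends to $1$ as $\kappa\to0$ or $l\to\infty$, so zero-temperature states,
extremal horizons and the four-dimensional sum over $l$ are not covered. The
last of these would also require the dimensional-reduction anomaly
\cite{FrSuZe:00}.

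\appendix
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\section{Variation of the Effective Action}
\label{variation}

Write a general static metric as $f\,(dt^2+a^2dx^2)$. Each term $\Gamma$ of
$W_N-W_\HFA$ depends only on $U$ and on the optical length element $a\,dx$.
At $a=1$ its variation has the form
\be\label{dGamma}
\delta\Gamma=\beta\int dx\left(\tfrac12\,v\,\delta U+{\cal E}\,\delta a\right).
\ee
A compactly supported change of coordinate has $\delta U=\eta U'$ and
$\delta a=\eta'$, and leaves $\Gamma$ unchanged. Hence
${\cal E}'=\frac12vU'$, and ${\cal E}=E[v]$ provided that ${\cal E}$ vanishes
at the horizon. We check this, and identify $v$, for each term.

For $\frac12\ln\cW$, a change $\delta U$ on an interval $dx$ shifts $\psi_+'$
by $\psi_+\delta U\,dx$. An inserted length $\delta a\,dx$ shifts
$(\psi_+,\psi_+')$ by $(\psi_+',U\psi_+)\,\delta a\,dx$. With $\cW=1$ on the
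background, this gives $v=\psi_+\psi_-/\beta$, and ${\cal E}$ is the right
side of (\ref{E0}).

For $\Gamma_{k+1}$, cyclic symmetry gives $v=b_k$. The factor $a$ enters
through the measure and through $\cL$, so that
\be
{\cal E}(x)=\frac12Ub_k-\frac{\kappa}{\beta\,(k+1)(2\kappa)^{k+1}}
 \int d^{k+1}y\;{\cal N}_x\,U(y_0)\cdots U(y_k)\,
 \Li_k\!\left(\e^{-\kappa\cL}\right).
\ee
Here ${\cal N}_x$ counts the segments of the closed path
$y_0\to\dots\to y_k\to y_0$ that contain $x$. When ${\cal N}_x\ne0$, every
$y_i$ lies within $\cL/2$ of $x$. Dominated convergence in the variables
$y_i-x$ then shows that ${\cal E}\to0$ as $x\to-\infty$.

For the local term, $v=d_N(U)$ and ${\cal E}=\frac12\int_0^Ud_N(s)\,ds$, which
also vanishes at the horizon.

Thus (\ref{dGamma}) holds for $W_N-W_\HFA$ with $v=u_N$ and
${\cal E}=E[u_N]$. At fixed $V$ we have $\delta U=U\,\delta f/f$, while a
stress tensor $\tau_a{}^b$ is defined by
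\be
\delta\Gamma=-\beta\int dx\,f\left\{(\tau_t{}^t+\tau_x{}^x)\frac{\delta f}{2f}
 +\tau_x{}^x\,\delta a\right\}.
\ee
Comparison gives the matrix in (\ref{calT}). The variation of $V$ adds
$\cD_{ab}u_N$ and $\cD u_N$, which establishes (\ref{TN}).

\section{Horizon Pressure of the Conformal $s$ Mode}
\label{pressure}

Take $m=\xi=l=0$ and set $2M=1$ and $\epsilon=r-1$. Then $\kappa=\frac12$,
$\beta=4\pi$, $\e^x=\epsilon\,\e^r$ and $U\,dx=dr/r^3$. On the horizon
(\ref{Dops}) gives
\be\label{Pw}
P=\tfrac12\,w-\tfrac14\,\partial_rw\,,
\ee
so we need $w$ to first order in $\epsilon$. From (\ref{wu}) and
(\ref{Legendre}),
\be\label{w4pi}
4\pi w=2(\ln\mu+\gamma)+(1-r^2)\ln f-4\pi b_1
 +2\sum_{n=1}^\infty Z_n\!\left[\frac{s^2}{1+s}\right].
\ee
The integrals below are expressed through
\be
I_k=\int_0^\infty\frac{\e^{-s}\,ds}{(1+s)^k}\,,\qquad
I_{k+1}=\frac{1-I_k}k\,,
\ee
where $I_1=0.596347\ldots$ is the Euler-Gompertz constant.

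Up to terms $o(\epsilon)$, Eq.~(\ref{An}) gives $A_n^+=\epsilon/(n+1)$ for
$n\ge1$, $A_n^-=\epsilon/(n-1)$ for $n\ge2$, and
$A_1^-=-\epsilon\,(\ln\epsilon+\gamma+I_1+I_2+I_3)$. By (\ref{conv}) these
limits may be taken inside the sum over $n$. Using
$\sum_{n\ge2}1/\{n(n^2-1)\}=\frac14$ and $I_1+I_2+I_3=1+\frac12I_1$, we find
\be
4\pi b_1=-\epsilon\,(2\ln\epsilon+2\gamma+I_1)+o(\epsilon)\,.
\ee
The logarithm cancels the one from $(1-r^2)\ln f$ in (\ref{w4pi}).

By (\ref{Y2}), only $n=1$ contributes to the last sum in (\ref{w4pi}) at order
$\epsilon$. As $x\to-\infty$, the function $\e^{-x/2}U\chi_x$ tends to
$U\e^{-y/2}$ in $L^2$. Hence $\e^{-x/2}K_1\chi_x$ tends in $H^1$ to
\be
\Psi=\e^{-y/2}(B+A_1^-)\,,\qquad
B=\int_{-\infty}^yU=\tfrac12(1-r^{-2})\,.
\ee
Integration by parts gives $\int U\e^{-y}A_1^-=\int U\e^{-y}B$ and
$2\int U\e^{-y}BA_1^-=\int U\e^{-y}B^2$. Therefore
\bea
\e\,(\Psi,\Psi)&=&2\e\int U\e^{-y}B\,dy=I_4+I_5=\tfrac12-\tfrac18I_1\,,
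\label{mom0}\\
\e\,(\Psi,K_1\Psi)&=&\tfrac12(I_4+I_5-I_6-I_7)
 +\e\int U\e^{-y}(A_1^-)^2\,dy\,.\label{mom1}
\eea
Put $\lambda=(\Psi,(1+K_1)^{-1}\Psi)/(\Psi,\Psi)$. On the horizon we then have
$4\pi\,\partial_rw=2\gamma+I_1+\lambda(1-\frac14I_1)$, and (\ref{Pw}) takes
the form (\ref{Phor}) with
\be\label{cP}
c_P=6\gamma-3I_1-3\lambda\left(1-\tfrac14I_1\right).
\ee

It remains to bound $\lambda$. Since $0\le A_1^-\le\max U=27/256$, the last
term in (\ref{mom1}) lies between $0$ and $\frac{27}{512}(I_4+I_5)$. With
$I_4+I_5=0.42546$ and $I_6+I_7=0.30141$, the ratio
$\bar s=(\Psi,K_1\Psi)/(\Psi,\Psi)$ lies between $0.1457$ and $0.1986$.
Jensen's inequality, and the bound $(1+s)^{-1}\le1-\frac{64}{91}s$ on
$J=[0,\frac{27}{64}]$, give
\be
0.8343<\frac1{1+\bar s}\le\lambda\le1-\frac{64}{91}\,\bar s<0.8976\,.
\ee
Substitution in (\ref{cP}) yields $-0.62<c_P<-0.45$.

\end{document}
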